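# Hyperbolic Relaxation at a Universal Rate: Conformally Flat Puncture Initial Data for Arbitrary Masses, Momenta and Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolic relaxation solves the Hamiltonian constraint by evolving a damped wave equation to a steady state. In `NRPyElliptic` the number of time steps grows with resolution, and the damping is tuned by experiment. We replace the squared wavespeed by the inverse flat Laplacian and prove that all relaxation frequencies then lie in $[1,\sqrt8]$, for any number of punctures with any masses, momenta and spins. One time step and one damping parameter therefore serve all data. Given a five-digit bracket for the conformal factor, the nonlinear relaxation converges from trivial initial conditions at a rate below $0.492$ per step, in any Galerkin space. No fixed parameters can guarantee a rate below $0.4775$. We obtain the bracket from a globally convergent Newton iteration for $\psi^8$. On its own, that iteration reaches pointwise relative error $\epsilon$ in at most $288+8\ln\ln(e+8\sigma)+42\ln(1/\epsilon)$ flat Poisson solves, where $\sigma$ measures the strength of the source. These bounds hold in the continuum and for symmetric monotone difference schemes. All results are analytic, and no timings are reported.

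## I. Introduction

Most numerical simulations of black hole binaries with moving punctures start from Bowen–York initial data (ID) [1,2]. Constructing these data requires the solution of one nonlinear elliptic equation, traditionally with the `TwoPunctures` code [3].

The hyperbolic relaxation method [4] solves this equation with the tools of an evolution code. Assumpção, Werneck, Pierre Jacques and Etienne [5] made it practical in `NRPyElliptic` by letting the wavespeed grow with the grid spacing. Three limitations remain:

- Relaxation waves must cross the grid several times, so the step count grows with resolution.
- The best damping depends on the grid and is found by a parameter sweep.
- Convergence of the nonlinear system is observed but not proved.

Later work reduced the runtime through GPUs [6] and through neural-network initial guesses, which shorten the relaxation by a measured factor of $4.65$ [7]. Other solvers have also advanced. The multigrid solver of `BAMcore` has measured convergence factors of $0.3$ to $0.7$ per cycle [8]. De Ceuster and Li [9] use a Newton–Krylov method preconditioned by the flat Laplacian, and Ugail [10] bounds the error of a given approximation by its residual. None of these works bounds the number of iterations in advance. Convergence theorems exist for adaptive finite elements applied to the constraints [11] and for preconditioned accelerated descent in general [12], but their constants depend on the problem.

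Here we prove iteration bounds with explicit absolute constants. The parameters of the black holes enter only through an additive double logarithm, so the bounds cover extreme mass ratios, boosts and spins. To our knowledge they are the first bounds of this kind for puncture ID.

Several ingredients are known. Fast Poisson solvers are classical preconditioners [13] and are used for ID in [9,14]. Our time stepping is Polyak's heavy-ball recurrence [15]. Lemma 2 is the usual ground-state form of Hardy's inequality, and our first supersolution is the Green-potential bound of Grigor'yan and Verbitsky [16]. Monotone Newton methods are classical [17], and changes of variable before linearization appear in [18,19]. Appendix A proves a simple explicit case of the semigroup estimates of [20]. The new results are the sharp universal frequency band, the data-independent error recursion for Newton's method in $\psi^8$, and the complexity bounds that follow.

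Section II sets out the equations and three lemmas. Section III describes the solver, Sec. IV proves its convergence and counts its cost, and Sec. V concludes.

## II. Basic equations

### A. Puncture initial data formalism

Consider $N_p$ punctures with bare masses $m_n>0$, momenta $\vec P_n$ and spins $\vec S_n$. Let $r_n$ be the distance to puncture $n$ and $\tilde A_{ij}$ the Bowen–York tensor. Set

$$
\psi_0=1+\sum_n\frac{m_n}{2r_n},\qquad a=\frac18\tilde A_{ij}\tilde A^{ij}.
$$

With $G=(-\Delta)^{-1}$ the Newtonian potential operator, the Hamiltonian constraint for $\psi=\psi_0+u$ is

$$
\psi=T\psi\equiv\psi_0+G\,(a\psi^{-7}). \tag{1}
$$

We call one application of $G$ a *Poisson solve*. The strength of the source is

$$
\sigma=\sup\frac{G(a\psi_0^{-7})}{\psi_0}. \tag{2}
$$

Appendix C shows that

$$
\sqrt\sigma\le\sum_n\left(\sqrt{\frac3{16}}\,\frac{|\vec P_n|}{m_n}+\sqrt{\frac3{10}}\,\frac{|\vec S_n|}{m_n^2}\right). \tag{3}
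$$

We assume $a\not\equiv0$, since otherwise $\psi_0$ is the solution.

### B. Continuum and discrete settings

We treat two settings together.

*Continuum.* A *density* is a measurable function with $|\rho|\le C\psi_0(1+|x|)^{-4}$ for some $C$. The source $a\psi_0^{-7}$ is an example. The potential $G\rho$ is bounded and is $O(|x|^{-1})$ at infinity. Its gradient is $O(|x|^{-2})$ at infinity and $O(|\ln r_n|)$ near a puncture. We write $\|\phi\|^2=\int|\nabla\phi|^2$, and $\mathcal H$ is the completion of $C_c^\infty(\mathbb R^3)$ in this norm.

*Monotone schemes.* Here $-\Delta$ is replaced by a symmetric, positive definite, irreducible matrix $L$ with nonpositive off-diagonal entries. We set $G=L^{-1}$ and $\psi_0=GQ$, where the nonzero vector $Q\ge0$ holds the point charges and boundary data. Cell volumes are absorbed in $a\ge0$. Every vector is a density, integrals are sums, and $\|\phi\|^2=\phi^TL\phi$. The number $\sigma$ is again defined by Eq. (2).

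In both settings a function $\psi=\psi_0+G\rho$ is called *regular*, and we write $\rho[\psi]=\rho$. The notation extends to linear combinations $c\psi_0+G\rho$, with the coefficient $c$ carried along.

### C. Comparison principles

**Lemma 1.** *Let $0\le U\le C(1+|x|)^{-4}$.*

(i) *If $h=c\psi_0+G\rho$ with $c\ge0$ and $\rho+Uh\ge0$, then $h\ge0$. If $c>0$, then $\inf h/\psi_0>0$.*

(ii) *For every density $f$, exactly one density $\rho$ satisfies $\rho+UG\rho=f$.*

*Proof.* In the continuum, $h+\varepsilon\psi_0$ is a supersolution of $-\Delta+U$ away from the punctures. For $\varepsilon>0$ it is positive near the punctures and near infinity. The weak maximum principle gives $h\ge0$. The strong principle gives the second claim, because $h/\psi_0\to c$ at the punctures and at infinity. Part (ii) follows from the Fredholm alternative, since $GU$ is compact on continuous functions vanishing at infinity. For a monotone scheme, $(L+U)^{-1}$ exists and has positive entries, which gives both parts. ∎

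The map $T$ sends the set $\psi_0\le\psi\le T\psi_0$ compactly into itself, so Eq. (1) has a solution $\psi_*=\psi_0+u_*$.

A *supersolution* is a positive regular $\psi$ with $\rho[\psi]\ge a\psi^{-7}$. Apply Lemma 1 to $\psi-\psi_*$ with $U=a(\psi_*^{-7}-\psi^{-7})/(\psi-\psi_*)$. It shows that every supersolution satisfies $\psi\ge\psi_*$, and hence that $\psi_*$ is unique. Since $T$ reverses order, also $T\psi\le\psi_*$.

**Lemma 2.** *If $h=c\psi_0+G\rho>0$ with $c\ge0$ and $\rho\ge0$, then $\int(\rho/h)\phi^2\le\|\phi\|^2$ for all $\phi\in\mathcal H$.*

*Proof.* For test functions supported away from the punctures,

$$
\|\phi\|^2-\int\frac\rho h\,\phi^2=\int h^2|\nabla(\phi/h)|^2 .
$$

Such functions are dense in $\mathcal H$. For a monotone scheme the left side is at least $\sum_{i<j}|L_{ij}|h_ih_j(\phi_i/h_i-\phi_j/h_j)^2$. ∎

**Lemma 3.** *Let $\psi$ and $w$ be positive and regular, and put $s=w/\psi$. Let $g$ be smooth and concave on a compact interval containing $1$ and the range of $s$, with $g(1)=1$. Then $\psi g(s)$ is regular, and*

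$$
\rho[\psi g(s)]\ge g'(s)\,\rho[w]+\big(g(s)-sg'(s)\big)\rho[\psi]. \tag{4}
$$

*Proof.* In the continuum, away from the punctures, $-\Delta(\psi g(s))$ equals the right side plus $-\psi g''(s)|\nabla s|^2\ge0$. The estimates of Sec. II B show that $\nabla s$ is bounded and is $O(|x|^{-2})$, so this extra term is a density. The function $\psi g(s)-\psi_0$ is bounded and vanishes at infinity. Its singularities are therefore removable, and it is the potential of the resulting density.

For a monotone scheme, concavity gives

$$
\psi_jg(s_j)\le g'(s_i)w_j+\big(g(s_i)-s_ig'(s_i)\big)\psi_j ,
$$

with equality for $j=i$. Multiply by $L_{ij}$ and sum over $j$. The charge $Q_i$ acquires the factor $g(s_i)+(1-s_i)g'(s_i)\ge g(1)=1$, and Eq. (4) follows. ∎

## III. Numerical implementation

### A. Wavespeed

Reference [5] evolves $\partial_t^2u+\eta\,\partial_tu=c^2(\Delta u+a\psi^{-7})$ with a scalar wavespeed $c(x)$. We replace $c^2$ by the operator $G$:

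$$
\boxed{\ \partial_t^2u+\eta\,\partial_tu=G(a\psi^{-7})-u\ } \tag{5}
$$

The squared frequencies of small perturbations of $u_*$ form the spectrum of $H_*=1+7GV_*$, where $V_*=a\psi_*^{-8}$.

**Theorem 1.** *For all puncture data, $H_*$ is self-adjoint on $\mathcal H$ with spectrum in $[1,8]$. In the continuum, no smaller closed interval works for all data.*

*Proof.* The constraint itself says that $V_*=\rho[\psi_*]/\psi_*$. Lemma 2 therefore gives

$$
0\le\int V_*\phi^2\le\|\phi\|^2, \tag{6}
$$

and $\int V_*\phi^2$ is the quadratic form of $GV_*$ on $\mathcal H$. Sharpness is proved in Appendix B. ∎

The operator $H_*$ is also the continuum form of the preconditioned Jacobian used in [9]. Its condition number is thus at most $8$.

### B. Choice of damping parameter $\eta$

We use centered differences in $t$ with

$$
\Delta t=\frac23,\qquad\eta=\frac{4\sqrt2}{3}.
$$

Let $X$ be any closed subspace of $\mathcal H$, such as a spectral or finite element space. Let $G_X$ be $G$ followed by orthogonal projection onto $X$, which is the Galerkin Poisson solver. The scheme is

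$$
\boxed{\ u_{k+1}=u_k+\beta(u_k-u_{k-1})+\alpha\big[G_XF(\psi_0+u_k)-u_k\big]\ } \tag{7}
$$

with $u_{-1}=u_0=0$ and

$$
\beta=q^2,\qquad\alpha=(1-q)^2,\qquad q=\frac{\sqrt8-1}{\sqrt8+1}=0.47759\ldots
$$

The source $F$ is a safeguarded version of $a\psi^{-7}$. Suppose we know a *bracket*, that is, a function $\chi$ and a number $E$ with

$$
\chi/E\le\psi_*\le\chi. \tag{8}
$$

At each point, set $F(\psi)=a\psi^{-7}$ for $\psi\in[\chi/E,\chi]$, and continue $F$ along its tangent lines outside this interval. The function $\psi_*$ still solves the modified equation.

### C. Start-up

The bracket is produced by three kinds of step.

**First step.** Set

$$
\psi=\psi_0\,(8s-7)^{1/8},\qquad s=T\psi_0/\psi_0. \tag{9}
$$

**Coarse step.** Replace $\psi$ by

$$
\psi'=\psi\,\big[1-(1-s)^8\big]^{1/8},\qquad s=T\psi/\psi. \tag{10}
$$

**Newton step with tolerance $\delta\in(0,1)$.** Put $\rho=\rho[\psi]$ and $\tau=a\psi^{-7}/\rho$, with $\tau=1$ where $\rho=0$. Define $\mathcal Pf=G(\rho f)/\psi$. Starting from $d_0=0$, iterate

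$$
d_{j+1}=d_j+\frac29\Big(1-\tau-\frac\delta2-d_j-7\mathcal Pd_j\Big) \tag{11}
$$

up to the index $k(\delta)=\lceil\ln(26/\delta)/\ln(5/4)\rceil$. Then set

$$
\boxed{\ \psi'=\psi\,\big(1-8\,\mathcal Pd_{k(\delta)}\big)^{1/8}\ } \tag{12}
$$

This is an inexact Newton step for the equation $\psi^7(-\Delta\psi)=a$ in the unknown $\psi^8$. It costs $k(\delta)$ Poisson solves. The other two steps cost one each.

### D. Coordinate system

Poisson solves are cheap on the `SinhSymTP` grid $(x_1,x_2,x_3)$ of [5]. Let the foci be at $z=\pm b$, and let $\tilde r(x_1)$ be the stretched radius. With $\xi=(1+\tilde r^2/b^2)^{1/2}$ and $\zeta=\cos x_2$,

$$
\|\phi\|^2=b\int\left[(\xi^2-1)\phi_{,\xi}^2+(1-\zeta^2)\phi_{,\zeta}^2+\Big(\frac1{\xi^2-1}+\frac1{1-\zeta^2}\Big)\phi_{,x_3}^2\right]d\xi\,d\zeta\,dx_3 .
$$

Two-point differences in this form, with a Dirichlet condition at the outer boundary, give a monotone scheme. An FFT in $x_3$ leaves separable block-tridiagonal systems, which generalized cyclic reduction solves directly [21]. After a set-up that depends only on the grid, a Poisson solve on $N=N_1N_2N_3$ points costs $O(N\log N)$ operations.

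For higher order, let $X$ consist of piecewise polynomials in $x_1$ times spherical harmonics $Y_{lm}(x_2,x_3)$. The polynomials vanish at the outer boundary and, for $m\ne0$, at $x_1=0$. The form then splits into one banded radial problem for each $(l,m)$. With fast spherical transforms [22], a solve costs $O(N\log^2N)$ at fixed polynomial degree.

## IV. Results

### A. Convergence of the relaxation

**Theorem 2.** *Assume Eq. (8) with $\gamma\equiv7(E^8-1)<1$. Then $u=G_XF(\psi_0+u)$ has a unique solution $u_X\in X$, and*

$$
\|u_X-u_*\|\le3\inf_{v\in X}\|v-u_*\|.
$$

*The iterates of Eq. (7) satisfy*

$$
\boxed{\ \|u_k-u_X\|\le\big(1+\tfrac32k\big)\,\lambda^k\,\|u_X\|\ } \tag{13}
$$

*where $\lambda\in[q,1)$ is the larger root of $(\lambda-q)^2=\alpha\gamma\lambda$. If $\ln E\le2.5\times10^{-5}$, then $\lambda<0.492$.*

*Proof.* Put $V=a\chi^{-8}\le V_*$. By construction,

$$
7V\le-F'\le7E^8V \tag{14}
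$$

for all arguments, and $V$ obeys Eq. (6). The functional

$$
\mathcal E(u)=\frac12\|u-u_*\|^2+\int\!\!\int_{u_*}^{u}\big[F(\psi_*)-F(\psi_0+s)\big]\,ds
$$

is therefore strongly convex. It lies between $\frac12\|u-u_*\|^2$ and $\frac12(8+\gamma)\|u-u_*\|^2$. Its gradient is $u-GF(\psi_0+u)$, so $u_X$ is its unique minimizer on $X$. Comparing $\mathcal E(u_X)$ with $\mathcal E(v)$ gives the first bound.

Let $e_k=u_k-u_X$, and let $H=1+7G_XV$, acting on $X$. This operator is self-adjoint with spectrum in $[1,8]$. Define $Y$ by $2qY=1+\beta-\alpha H$. Since $(1+q)^2=8(1-q)^2$, we have $\|Y\|\le1$. Equations (6) and (14) give

$$
e_{k+1}=2qYe_k-q^2e_{k-1}+w_k,\qquad\|w_k\|\le\alpha\gamma\|e_k\|.
$$

In terms of the Chebyshev polynomials $U_j$ of the second kind,

$$
e_k=q^kU_k(Y)e_0-q^{k+1}U_{k-1}(Y)e_{-1}+\sum_{j<k}q^{k-1-j}U_{k-1-j}(Y)w_j .
$$

Now $\|U_j(Y)\|\le j+1$ and $e_{-1}=e_0=-u_X$. By induction $\|e_k\|\le y_k\|u_X\|$, where

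$$
y_k=(k+1)q^k+kq^{k+1}+\alpha\gamma\sum_{j<k}(k-j)q^{k-1-j}y_j .
$$

This sequence solves $y_{k+1}=(2q+\alpha\gamma)y_k-q^2y_{k-1}$ with $y_0=1$ and $y_{-1}=-1$. The characteristic roots are $\lambda$ and $\lambda'=q^2/\lambda$. Hence $y_k=S_k+q^2S_{k-1}$, where $S_k=\sum_{i=0}^k\lambda^i\lambda'^{\,k-i}\le(k+1)\lambda^k$. As $q\le\lambda$ and $q<\frac12$, Eq. (13) follows.

Finally, $\ln E\le2.5\times10^{-5}$ gives $\alpha\gamma<3.9\times10^{-4}$. At $\lambda=0.492$ we have $(\lambda-q)^2>2.0\times10^{-4}>\alpha\gamma\lambda$, so the larger root is smaller than this value. ∎

With such a bracket, $52$ steps reduce the error by a factor $10^{14}$, whatever the data and the resolution. The rate tends to $q$ as $E\to1$. Appendix B shows that no fixed pair $(\alpha,\beta)$ achieves a rate below $q$ for all data.

### B. Convergence of the start-up

The following proposition is the main nonlinear estimate.

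**Proposition 3.** *Equation (9) gives a supersolution with $\psi\le(1+8\sigma)^{1/8}\psi_*$. If $\psi$ is any supersolution with $\psi\le E\psi_*$, then the coarse step and the Newton step each give a supersolution $\psi'\le E'\psi_*$, where*

$$
E'^8=8E^7\qquad\text{(coarse step)}, \tag{15}
$$

$$
\boxed{\ E'^8=E^8\Big(\frac1{8E-7}+\delta\Big)\ }\qquad\text{(Newton step)}. \tag{16}
$$

*Proof. First step.* The function $g=(8s-7)^{1/8}$ is concave and satisfies $g'=g^{-7}$. Since $\rho[\psi_0]=0$, Lemma 3 gives $\rho[\psi_0g]\ge a(\psi_0g)^{-7}$. The bound follows from $1\le s\le1+\sigma$ and $\psi_0\le\psi_*$.

*Coarse step.* Here $0<\inf s\le s\le1$. The function $g=[1-(1-s)^8]^{1/8}$ has the decreasing derivative $g'=g^{-7}(1-s)^7$, so it is concave. As $g(0)=0$, we have $g-sg'\ge0$. Lemma 3 and $\rho[\psi]\ge a\psi^{-7}$ give

$$
\rho[\psi']\ge a\psi^{-7}\big(g+(1-s)g'\big)=a\psi^{-7}g^{-7}.
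$$

Also $g^8\le8s$, so $\psi'^8\le8\psi^7\,T\psi\le8\psi^7\psi_*$. This is Eq. (15).

*Newton step.* We have $0\le\tau\le1$. Each iteration of Eq. (11) multiplies the residual by $\frac79(1-2\mathcal P)$, and the initial residual has maximum norm at most $1$. Appendix A shows that

$$
\big\|\big[\tfrac79(1-2\mathcal P)\big]^k\big\|_\infty\le13\,(4/5)^k. \tag{17}
$$

The final residual is therefore at most $\delta/2$. In other words, $d=d_{k(\delta)}$ satisfies $(1+7\mathcal P)d=1-\tau-\theta$ with $0\le\theta\le\delta$.

Put $U=\rho/\psi$ and $v=\psi-8G(\rho d)$. Then $v$ is regular and

$$
\rho[v]+7Uv=8\rho\,(\tau+\theta). \tag{18}
$$

By Lemma 1, $z=v/\psi$ is bounded below by a positive constant. Apply Lemma 3 to $\psi'=\psi z^{1/8}$:

$$
\rho[\psi']\ge\tfrac18z^{-7/8}\big[8\rho(\tau+\theta)-7\rho z\big]+\tfrac78z^{1/8}\rho\ \ge\ z^{-7/8}\rho\tau=a\psi'^{-7}.
$$

So $\psi'$ is a supersolution.

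To bound it, set $f=\psi_*/\psi\in[1/E,1]$ and

$$
B=\frac{8E}{8E-7},\qquad w=(1+\delta)\psi-B(\psi-\psi_*).
$$

Using $\rho[\psi_*]=\rho\tau f^{-7}$ and Eq. (18), we find

$$
\rho[w-v]+7U(w-v)=\rho\Big\{8(\delta-\theta)+(1-\tau)\big[8-B(8-7f)\big]+\tau B\big(7f+f^{-7}-8\big)\Big\}.
$$

All three terms are nonnegative. The second is so because $f\ge1/E$, and the third by the arithmetic–geometric mean inequality. Lemma 1 gives $v\le w$, and hence

$$
\Big(\frac{\psi'}{\psi_*}\Big)^8=\frac z{f^8}\le\frac{1+\delta-B(1-f)}{f^8}.
$$

The derivative of the right side with respect to $f$ is $-f^{-9}[8\delta+8-B(8-7f)]\le0$. Its maximum is thus at $f=1/E$, which gives Eq. (16). ∎

**Theorem 4.** *For every $\epsilon\in(0,1)$, the start-up yields a supersolution with $\psi_*\le\psi\le e^\epsilon\psi_*$ at every point, using at most*

$$
\boxed{\ 288+8\ln\ln(e+8\sigma)+42\ln(1/\epsilon)\ } \tag{19}
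$$

*Poisson solves. For $\epsilon=2.5\times10^{-5}$, the number $405+8\ln\ln(e+8\sigma)$ suffices.*

*Proof.* Write $D=\ln E$. The first step costs one solve and gives $D_0=\frac18\ln(1+8\sigma)$.

If $D_0>2.1$, take coarse steps. By Eq. (15), $j$ of them give $D\le\ln8+(7/8)^jD_0$. This is below $2.1$ once $(7/8)^jD_0\le0.02$, which takes at most $15+8\ln\ln(e+8\sigma)$ steps.

Next take eight Newton steps with $\delta=1/64$, for which $k(\delta)=34$. Equation (16), rounded upward, gives the successive bounds

$$
D\le2.1,\ \ 1.68,\ \ 1.29,\ \ 0.95,\ \ 0.65,\ \ 0.41,\ \ 0.22,\ \ 0.09,\ \ 0.025 .
$$

These steps cost $272$ solves.

From here on, take $\delta=D^2$. The function $D-\frac18\ln(8e^D-7)$ vanishes at $D=0$ and has derivative $7(1-e^{-D})/(8-7e^{-D})\le7D$. For $D\le0.025$, Eq. (16) therefore gives

$$
D'\le\tfrac72D^2+\tfrac18(8e^D-7)D^2\le4D^2 .
$$

After $j$ such steps we may take $D=\frac14\,10^{-2^j}$. The next step then costs at most $\lceil27.03+20.64\cdot2^j\rceil\le48\cdot2^j$ solves. If $J\ge1$ is the first index with $D\le\epsilon$, then $2^{J-1}<\log_{10}(1/\epsilon)$. These steps thus cost less than $96\log_{10}(1/\epsilon)<42\ln(1/\epsilon)$ in total.

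For $\epsilon=2.5\times10^{-5}$ we have $J=2$, and the two steps cost $48$ and $69$ solves. ∎

### C. Cost and comparison with NRPyElliptic

Theorem 4 supplies the bracket for Theorem 2. In either setting of Sec. II B, the complete solver therefore reaches relative error $10^{-14}$ in the norm $\|\cdot\|$ with at most

$$
457+8\ln\ln(e+8\sigma)
$$

Poisson solves. This is fewer than $485$ for all $\sigma\le10^{12}$. For the monotone scheme of Sec. III D, the total work to reach error $\epsilon$ is

$$
O\big([\ln\ln(e+8\sigma)+\ln(1/\epsilon)+1]\,N\log N\big).
$$

For comparison, write $\tilde r=b\sinh\mu$. The coordinates $\mu$ and $x_2$ have the same scale factor $h$, and the wavespeed of [5] obeys $c\le\mathcal C_0h\,\Delta x_2/\Delta t$, with $\mathcal C_0$ the Courant factor. A wave travelling from the foci to the outer boundary $\tilde r=\mathcal A$ therefore needs at least

$$
\frac{N_2}{\pi\mathcal C_0}\operatorname{arsinh}\frac{\mathcal A}{b}
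$$

time steps. Each crossing costs at least of order $N_2N$ operations, and several crossings are needed. In the 3D benchmark of [5], $N_2=128$, $\mathcal C_0=0.7$ and $\mathcal A/b=2\times10^5$. One crossing then takes at least $750$ RK4 steps, or $3000$ evaluations of the right-hand side.

For data as mild as that benchmark, the start-up can be skipped.

**Proposition 5.** *Let $\sigma\le\bar\sigma$. In Eq. (7) take $F=a\max(\psi,\psi_0)^{-7}$, $\beta=0$ and $\alpha=2/(2+7\bar\sigma)$. For any $X$, each step multiplies the distance to the Galerkin solution by at most $7\bar\sigma/(2+7\bar\sigma)$.*

*Proof.* Lemma 2 with $h=G(a\psi_0^{-7})\le\sigma\psi_0$ gives $\int a\psi_0^{-8}\phi^2\le\sigma\|\phi\|^2$. The difference quotient $W$ of $-F$ between any two functions lies in $[0,7a\psi_0^{-8}]$. So $1+G_XW$ is self-adjoint with spectrum in $[1,1+7\bar\sigma]$, and the iteration map is a contraction with the stated factor. ∎

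The GW150914-like data of [5] have $\sum|\vec P_n|/m_n<0.4271$ and $\sum|\vec S_n|/m_n^2<0.950$. Equation (3) gives $\sigma<\frac12$, and the same bound holds for the axisymmetric test of [5]. In both cases, $72$ Poisson solves reduce the error by a factor $10^{14}$, in a Galerkin space of any order and any resolution.

## V. Conclusions and Future Work

The Hamiltonian constraint bounds its own linearization by eight times the flat Laplacian. This lets a single choice of time step and damping serve all puncture data, at a rate that is sharp. Newton's method in $\psi^8$ brings any such data within reach of that rate, with an error recursion that involves no physical parameters. Relative to [5], the step count no longer grows with resolution, no tuning is needed, and convergence is proved.

The results have three limits. First, they are operation counts. Each step needs a global Poisson solve, and we make no claim about wall-clock time against [3,8,9]. Second, Theorem 4 assumes exact Poisson solves or a monotone scheme. For a monotone scheme it controls the error relative to the discrete solution. Third, Theorem 2 covers high-order Galerkin spaces with exact integration. Its iteration bound carries over to positive quadrature rules for which $V$ still obeys Eq. (6) on $X$, but we have not treated the tenth-order stencils of [5].

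Natural next steps are an implementation and an extension to the coupled constraints needed for neutron star ID.

## Appendix A: The inner iteration in the maximum norm

We prove Eq. (17). All operator norms here are taken on bounded functions.

Let $\nu\ge0$ and let $f$ be bounded. By Lemma 1(ii), there is a unique potential $h$ with $\rho[h]+\nu Uh=\rho f$. Then $d=f-\nu h/\psi$ is the unique solution of $(1+\nu\mathcal P)d=f$, and $\mathcal Pd=h/\psi$. Lemma 1(i), applied to $\|f\|_\infty\psi/(1+\nu)\pm h$, shows that

$$
M_\nu=(1+\nu)\,\mathcal P(1+\nu\mathcal P)^{-1}
$$

has norm at most $1$.

Set $A_\nu=(1+\nu)(1-M_\nu)$. The exponential series gives $\|e^{-tA_\nu}\|\le1$ for $t\ge0$. Moreover,

$$
(1+A_\nu)^{-1}=(1+\nu\mathcal P)(2+\nu-\mathcal P)^{-1}\to\mathcal P
$$

in norm as $\nu\to\infty$.

Now use the binomial theorem and $(1+A_\nu)^{-j}=\int_0^\infty t^{j-1}e^{-t}e^{-tA_\nu}\,dt/(j-1)!$. This gives

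$$
\big[1-2(1+A_\nu)^{-1}\big]^k=1-2\int_0^\infty e^{-t}L^{(1)}_{k-1}(2t)\,e^{-tA_\nu}\,dt ,
$$

where $L^{(1)}_{k-1}$ is a generalized Laguerre polynomial. Letting $\nu\to\infty$,

$$
\|(1-2\mathcal P)^k\|\le1+\int_0^\infty|\Phi|\,dx,\qquad\Phi(x)=e^{-x/2}L^{(1)}_{k-1}(x).
$$

The identity $L^{(1)}_{k-1}=\sum_{j<k}L_j$ gives $\int\Phi^2=k$. Orthogonality and the three-term recurrence give $\int x^2\Phi^2=2k^2$. The Cauchy–Schwarz inequality with weight $2k+x^2$ then yields

$$
\int_0^\infty|\Phi|\,dx\le\Big(4k^2\cdot\frac{\pi}{2\sqrt{2k}}\Big)^{1/2}<2.11\,k^{3/4}.
$$

Finally, $k^{3/4}(35/36)^k\le[3/(4e\ln\frac{36}{35})]^{3/4}<5.54$. Hence $(1+2.11k^{3/4})(7/9)^k\le13\,(4/5)^k$.

## Appendix B: Sharpness of the frequency band and of the rate

The operator $GV_*$ is compact on $\mathcal H$, so $1$ lies in the spectrum of $H_*$. We show that $\|GV_*\|$ comes arbitrarily close to $1$.

Take a single puncture with $\vec P=0$ and fixed spin $\vec S\ne0$, so that $a\le Cr^{-6}$. Use the backgrounds $\psi_0^{(j)}=2^{-j}(1+1/r)$. After rescaling $\psi$ by $2^j$, this is the puncture problem with $m=2$ and spin $2^{4j}\vec S$. The rescaling leaves $V_*$ unchanged.

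Let $\psi_j=\psi_0^{(j)}+u_j$ be the solution, and put

$$
\rho_j=a\psi_j^{-7},\qquad I_j=\int\rho_ju_j=\|u_j\|^2,\qquad J_j=\int\rho_j\psi_0^{(j)} .
$$

By convexity, $u_j$ minimizes $\frac12\|u\|^2+\frac16\int a(\psi_0^{(j)}+u)^{-6}$ over $u\ge0$. The minimum is $\mathcal E_j=(4I_j+J_j)/6$. Bounding both terms of the functional for $j+1$ below by their tangents at $(u_j,\psi_j)$ gives

$$
\mathcal E_{j+1}\ge\mathcal E_j+\tfrac12J_j .
$$

Consider the trial function equal to $2^j$ for $r\le4^{-j}$, to $r^{-1/2}$ for $4^{-j}\le r\le4^j$, and to $2^j/r$ beyond. The middle region contributes $O(j)$ to the functional, and the other two contribute $O(1)$. Thus $\mathcal E_j\le C(1+j)$.

If $J_j/I_j$ were bounded below by a positive constant, $\mathcal E_j$ would grow exponentially. So $\inf_jJ_j/I_j=0$. Since $u_j^2/\psi_j\ge u_j-\psi_0^{(j)}$,

$$
\|GV_*\|\ge\frac1{I_j}\int\frac{\rho_ju_j^2}{\psi_j}\ge1-\frac{J_j}{I_j}.
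$$

This completes the proof of Theorem 1.

Now suppose that fixed real $\alpha,\beta$ give the linearization of Eq. (7), with $X=\mathcal H$, spectral radius at most $R\in(0,1)$ for all data. The roots of $z^2-(1+\beta-\alpha\omega^2)z+\beta$ then lie in $|z|\le R$ for $\omega^2=1$ and, by continuity, for $\omega^2=8$. Hence $|\beta|\le R^2$, and the polynomial is nonnegative at $z=\pm R$. It follows that

$$
(1-R)^2\le(1-R)(1-\beta/R)\le\alpha,\qquad8\alpha\le(1+R)(1+\beta/R)\le(1+R)^2 .
$$

Thus $(1+R)/(1-R)\ge\sqrt8$, which means $R\ge q$.

## Appendix C: The source strength

At each point, $[G(a\psi_0^{-7})/\psi_0]^{1/2}$ is a seminorm of $\tilde A_{ij}$. It therefore suffices to prove Eq. (3) for each momentum term and each spin term separately.

For one puncture put $h=m/2$, so that $\psi_0\ge1+h/r$. The Bowen–York expressions bound $a\psi_0^{-7}$ by the radial densities

$$
\rho_P=\frac{27P^2}{16}\frac{r^3}{(r+h)^7},\qquad\rho_S=\frac{9S^2}{4}\frac{r}{(r+h)^7}.
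$$

For a radial $\rho\ge0$, let $c_0=\int_0^\infty\rho\,r\,dr$ and $c_1=\int_0^\infty\rho\,r^2\,dr$. Then

$$
G\rho\le\min\Big(c_0,\frac{c_1}r\Big)\le\frac{1+h/r}{1/c_0+h/c_1}.
$$

For $\rho_P$ we have $c_0=9P^2/(160h^2)$ and $c_1=9P^2/(32h)$, so $G\rho_P/\psi_0\le3P^2/(16m^2)$. For $\rho_S$ we have $c_0=3S^2/(80h^4)$ and $c_1=hc_0$, so $G\rho_S/\psi_0\le3S^2/(10m^4)$. Adding the square roots gives Eq. (3).
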